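\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\title{From expanders to hitting distributions in one inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2018 Kozachinskiy (\cite{koz}) showed how to turn a spectral expander, no two vertices of which share two neighbors, into a gadget with explicit \emph{hitting distributions}. By a result of Chattopadhyay et al.\ (\cite{cklm}), such a gadget admits a deterministic simulation theorem. Kozachinskiy's proof uses 10-wise independent hashing, a partition of the set to be hit into ten pieces, and Tanner's bound on vertex expansion.

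In this paper we give a proof which needs none of the three. It applies the definition of a spectral expander once, to one random vector, and takes the expectation. The parameters improve as well: the additive loss in the hitting parameter drops from $100$ to $8$, and for a graph on $m$ vertices the sample space shrinks from about $m^{11}$ to $O(m^2)$ points. We also record a short proof of the other theorem of \cite{koz}, which says that the Thickness Lemma is tight.
\end{abstract}

\section{Introduction}

Take an \emph{outer function} $f:\{0,1\}^n\to\{0,1\}$ and a \emph{gadget} $g:\mathcal A\times\mathcal B\to\{0,1\}$. In the communication problem $f\circ g$, Alice holds $(a_1,\ldots,a_n)$, Bob holds $(b_1,\ldots,b_n)$, and they want to learn $f(g(a_1,b_1),\ldots,g(a_n,b_n))$. They can always run a decision tree for $f$ and answer its queries with a protocol for $g$. Hence
$$D^{cc}(f\circ g)\le D^{dt}(f)\cdot D^{cc}(g),$$
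where $D^{cc}$ and $D^{dt}$ are deterministic communication and query complexity. A \emph{simulation theorem} says that for a particular $g$ they cannot do much better. Such theorems go back to Raz and McKenzie (\cite{rm}) and G\"o\"os et al.\ (\cite{gpw}), who treated the Indexing gadget. Inner Product was handled by Chattopadhyay et al.\ (\cite{cklm}) and by Wu et al.\ (\cite{wyy}).

Chattopadhyay et al.\ also isolated a sufficient condition on the gadget. A distribution $\mu$ over rectangles in $\mathcal A\times\mathcal B$ is \emph{$(\delta,h)$-hitting} if
$$\Pr_{R\sim\mu}[R\cap(S\times T)=\varnothing]\le\delta$$
whenever $S\subset\mathcal A$ and $T\subset\mathcal B$ satisfy $|S|\ge2^{-h}|\mathcal A|$ and $|T|\ge2^{-h}|\mathcal B|$.

\begin{theorem}[\cite{cklm}]
\label{simulation}
Let $\varepsilon\in(0,1)$ and let $h\ge6/\varepsilon$ be an integer. Suppose that for each $b\in\{0,1\}$ a (possibly partial) gadget $g$ has a $(\frac1{10},h)$-hitting distribution over its $b$-monochromatic rectangles. Then every $f:\{0,1\}^n\to\{0,1\}$ with $n\le2^{h(1-\varepsilon)}$ satisfies
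$$D^{cc}(f\circ g)\ge\frac{\varepsilon h}{4}\cdot D^{dt}(f).$$
\end{theorem}

Kozachinskiy (\cite{koz}) found a general source of such gadgets. Let $G=(V,E)$ be a graph, and write $\Gamma(v)$ for the set of neighbors of $v$. Suppose that
\begin{equation}
\label{one_neighbor}
|\Gamma(u)\cap\Gamma(u')|\le1\qquad\mbox{for all distinct }u,u'\in V.
\end{equation}
A coloring $c:V\to\{0,1\}$ then defines a partial gadget $g(G,c)$ on $V\times V$. If $u\ne u'$ have a common neighbor $v$, its value at $(u,u')$ is $c(v)$. On all other pairs it is undefined. The coloring is \emph{balanced} if both color classes have size at least $|V|/3$.

The main theorem of \cite{koz} (Theorem 2 there) concerns an $(m,d,\gamma)$-spectral expander $G$ satisfying \eqref{one_neighbor} and $m\ge1/\gamma^2$, with a balanced coloring $c$. For each color it provides a $(\frac1{10},\lfloor2\log_2(1/\gamma)\rfloor-100)$-hitting distribution over monochromatic rectangles of $g(G,c)$. This distribution has rational probabilities and can be listed in time $m^{O(1)}$.

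\subsection{Our results}

We give a simpler proof of that theorem. The hypotheses are unchanged, and the conclusion is somewhat stronger.

\begin{theorem}
\label{main}
Let $G$ be an $(m,d,\gamma)$-spectral expander satisfying \eqref{one_neighbor} and $m\ge1/\gamma^2$. Let $c$ be a balanced coloring of $G$ and let $b\in\{0,1\}$. Then there is a distribution $\mu_b$ over $b$-monochromatic rectangles of $g(G,c)$ such that:
\begin{itemize}
\item $\mu_b$ is $(18\gamma^22^h,\,h)$-hitting for every $h$. In particular, it is
$$\left(\tfrac1{10},\ \lfloor2\log_2(1/\gamma)\rfloor-8\right)\mbox{-hitting.}$$
\item The support of $\mu_b$ has at most $4m^2/3$ rectangles and their probabilities are rational. Given $G$ and $c$, a deterministic algorithm lists these rectangles and probabilities in time $m^{O(1)}$.
\end{itemize}
\end{theorem}

Decreasing $h$ only weakens the hitting property, so Theorem \ref{main} contains the theorem of \cite{koz}.

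Let us compare our argument with that of \cite{koz}, which is the only earlier proof we know of. The shape of the distribution is Kozachinskiy's: pick a random vertex $v$ of color $b$, split $\Gamma(v)$ into $A$ and $B$ by a hash function, and output $A\times B$. The task is to show that $A$ meets a given large set $S$. In \cite{koz} this is done in stages. First $S$ is cut into ten pieces, with some care about rounding. Then Tanner's vertex expansion bound (\cite{tanner}, quoted from \cite[Theorem 4.6]{vadhan}) is applied to each piece, and a union bound shows that $v$ usually has ten neighbors in $S$. Finally one conditions on this event and invokes a 10-wise independent hash family to put one of the ten neighbors into $A$.

We never count the neighbors of $v$ in $S$. Instead we apply the hash function to the whole graph \emph{before} choosing $v$. Doubling the indicator of the part of $S$ assigned to Alice gives a random vector whose mean is the indicator of $S$. One step of the random walk makes this vector nearly constant, so that it has few zeros. But every bad $v$ is such a zero. Only second moments enter the computation, so a random parity is good enough as a hash function, and no result on expansion or hashing has to be quoted.

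The tools themselves are standard. Separating a vector from its mean is the step behind Tanner's bound and the Expander Mixing Lemma (\cite{tanner,ac}). Random parities are the textbook example of pairwise independent bits (see \cite{vadhan}). Second moments were already used in \cite{cklm} to analyze hitting distributions for Inner Product. Our contribution is to treat the hash function and the expander in a single estimate.

The main example in \cite{koz} is the affine plane graph $AP_q$, where $q$ is a prime power. Its vertex set is $\F_q^2$, and $(x,y)$ is adjacent to $(x',y')$ when $xx'=y+y'$. For this graph we get \cite[Corollary 1]{koz} with smaller constants (both $15$ and $9$ below are $200$ there).

\begin{corollary}
\label{affine}
Let $c$ be a balanced coloring of $AP_q$ and let $1\le n\le q/2^{15}$. Then every $f:\{0,1\}^n\to\{0,1\}$ satisfies
$$D^{cc}(f\circ g(AP_q,c))\ge\frac{\log_2(q/n)-9}{4}\cdot D^{dt}(f).$$
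\end{corollary}

Finally, we revisit the other theorem of \cite{koz}, which is independent of the above. For a non-empty $X\subset\{0,\ldots,m-1\}^n$, group the points of $X$ into classes, two points being in the same class if they agree outside coordinate $i$. Let $AvgDeg_i(X)$ and $MinDeg_i(X)$ be the average and the minimal size of a class. The Thickness Lemma of \cite{rm} passes from large average degrees to large minimal degrees in a subset, and loses a factor of order $n$. This loss is necessary.

\begin{theorem}[{\cite[Theorem 3]{koz}}]
\label{thickness}
For all $\varepsilon>0$ and all integers $n\ge2$, $s\ge1$ there are $m$ and a non-empty $X\subset\{0,\ldots,m-1\}^n$ such that $AvgDeg_i(X)\ge s(n-\varepsilon)$ for every $i$, while each non-empty $Y\subset X$ has $MinDeg_i(Y)\le s$ for some $i$.
\end{theorem}

In \cite{koz} the set $X$ is built recursively and then inflated. We point out that one can take instead a set known from Sauer-type inequalities, namely Example 1 of Hanneke et al.\ (\cite{hmms}) with their parameters $d=n-1$ and $\ell=s$. The property of its subsets that we need is also stated in \cite{hmms}, in the language of pseudo-cubes. We include the short verification.

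\subsection{Organization of the paper}

Section 2 fixes the conventions. Section 3 contains the proofs of Theorem \ref{main} and Corollary \ref{affine}. Section 4 contains the proof of Theorem \ref{thickness}.

\section{Preliminaries}

\hspace{\parindent}\textbf{Rectangles.} A rectangle $A\times B$ is \emph{$b$-monochromatic} for a partial gadget $g$ if at each of its points $g$ is defined and equals $b$. This includes the empty rectangle. A protocol for a partial function has to be correct only where the function is defined. See \cite{kn} for background.

\medskip
\textbf{Expanders.} As in \cite{koz}, graphs are undirected and may have loops and parallel edges, and a loop adds $1$ to the degree. A $d$-regular graph on $m$ vertices with adjacency matrix $M$ is an \emph{$(m,d,\gamma)$-spectral expander} if $d$ is a simple eigenvalue of $M$ and all other eigenvalues lie in $[-\gamma d,\gamma d]$.

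Write $P=M/d$, let $\one$ be the all-ones vector, and let $\|\cdot\|$ be the Euclidean norm. The matrix $P$ is symmetric and $P\one=\one$. So the definition says that
\begin{equation}
\label{spectral}
z\perp\one\quad\Longrightarrow\quad Pz\perp\one\ \mbox{ and }\ \|Pz\|\le\gamma\|z\|.
\end{equation}

\section{Hitting Distributions from Expanders}

In this section we prove Theorem \ref{main} and then deduce Corollary \ref{affine}.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The distribution.} Identify the vertices with distinct non-zero vectors of $\F_2^k$, where $k=\lceil\log_2(m+1)\rceil$. Pick $r\in\F_2^k$ and $v\in c^{-1}(b)$ uniformly and independently. Put $\chi(u)=(-1)^{\langle r,u\rangle}$, and let $\mu_b$ be the distribution of $A\times B$, where
$$A=\{u\in\Gamma(v):\chi(u)=1\},\qquad B=\{u\in\Gamma(v):\chi(u)=-1\}.$$
Any $u\in A$ and $u'\in B$ are distinct and have the common neighbor $v$, so this rectangle is $b$-monochromatic. The parity of a non-zero vector is unbiased, and therefore
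\begin{equation}
\label{signs}
\E\,\chi(u)=0,\qquad\E\,\chi(u)\chi(u')=\E\,(-1)^{\langle r,u+u'\rangle}=0\quad\mbox{for }u\ne u'.
\end{equation}

\emph{Hitting.} Fix $S\subset V$ of size $\sigma m$, where $\sigma\ge2^{-h}$. Define $x\in\mathbb R^V$ by $x_u=1+\chi(u)$ for $u\in S$ and $x_u=0$ for $u\notin S$. The average of its coordinates is $\bar x=\sigma+\frac1m\sum_{u\in S}\chi(u)$. By \eqref{signs},
$$\E\,\|x\|^2=2\sigma m,\qquad\E\,(\bar x-\sigma)^2=\sigma/m.$$
Let $W\subset V$ be the set of coordinates at which $Px$ is zero; it depends on $r$ but not on $v$. If $A\cap S=\varnothing$, then $x$ vanishes on $\Gamma(v)$, and so $v\in W$. Now apply \eqref{spectral} to $z=x-\bar x\one$, which is orthogonal to $\one$ and has $\|z\|\le\|x\|$:
$$\sigma^2|W|\le\|Px-\sigma\one\|^2=\|Pz+(\bar x-\sigma)\one\|^2\le\gamma^2\|x\|^2+m(\bar x-\sigma)^2.$$
Taking expectations and using $\gamma^2m\ge1$, we get $\sigma^2\,\E|W|\le2\gamma^2\sigma m+\sigma\le3\gamma^2\sigma m$. Since $v$ is uniform on at least $m/3$ vertices and independent of $r$,
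$$\Pr[A\cap S=\varnothing]\le\frac{\E|W|}{m/3}\le\frac{9\gamma^2}{\sigma}\le9\gamma^22^h.$$
The signs $-\chi$ also satisfy \eqref{signs}, so the same bound holds for $\Pr[B\cap T=\varnothing]$ whenever $|T|\ge2^{-h}m$. Thus $A\times B$ misses $S\times T$ with probability at most $18\gamma^22^h$. For $h\le2\log_2(1/\gamma)-8$ this is at most $18/256<1/10$.

\emph{Listing.} There are $N=2^k|c^{-1}(b)|\le2m\cdot2m/3$ equally likely pairs $(r,v)$. Compute the rectangle of each pair. A rectangle which occurs $j$ times has probability $j/N$. All this takes time $m^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{affine}]
The graph $AP_q$ is a $(q^2,q,1/\sqrt q)$-spectral expander (\cite[Lemma 5.1]{rvw}). It satisfies \eqref{one_neighbor} because the neighborhood of $(x,y)$ is the line $\{(t,xt-y):t\in\F_q\}$, and distinct lines share at most one point. Theorem \ref{main} therefore gives $(\frac1{10},h)$-hitting distributions of both colors with $h=\lfloor\log_2q\rfloor-8>\log_2q-9\ge6$. Put $\varepsilon=(\log_2(q/n)-9)/h$. Then $\varepsilon h\ge6$ and $h(1-\varepsilon)>\log_2n\ge0$, so Theorem \ref{simulation} applies and gives the claim.
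\end{proof}

\section{Tightness of the Thickness Lemma}

\begin{proof}[Proof of Theorem \ref{thickness}]
For $m>s$, let $X$ consist of those points of $\{0,\ldots,m-1\}^n$ which have a coordinate smaller than $s$. Exactly $ns(m-s)^{n-1}$ points have precisely one such coordinate, and for each $i$ there are at most $m^{n-1}$ classes. Hence $AvgDeg_i(X)\ge ns(1-s/m)^{n-1}$, which is at least $s(n-\varepsilon)$ when $m$ is large.

Given a non-empty $Y\subset X$, take $y\in Y$ with the largest sum of coordinates, and take $i$ with $y_i<s$. Any point of $Y$ which agrees with $y$ outside coordinate $i$ has its $i$-th coordinate in $\{0,\ldots,y_i\}$. There are at most $s$ such points, so $MinDeg_i(Y)\le s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ac}
N.~Alon and F.~R.~K.~Chung.
Explicit construction of linear sized tolerant networks.
\emph{Discrete Mathematics}, 72:15--19, 1988.

\bibitem{cklm}
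A.~Chattopadhyay, M.~Kouck\'y, B.~Loff and S.~Mukhopadhyay.
Simulation theorems via pseudo-random properties.
\emph{Computational Complexity}, 28:617--659, 2019.
Theorem \ref{simulation} is quoted from the version arXiv:1704.06807.

\bibitem{gpw}
M.~G\"o\"os, T.~Pitassi and T.~Watson.
Deterministic communication vs.\ partition number.
In \emph{FOCS 2015}, pages 1077--1088.

\bibitem{hmms}
S.~Hanneke, Q.~Meng, S.~Moran and A.~Shaeiri.
An optimal Sauer lemma over $k$-ary alphabets.
arXiv:2604.12952, 2026.

\bibitem{koz}
A.~Kozachinskiy.
From expanders to hitting distributions and simulation theorems.
In \emph{MFCS 2018}, LIPIcs 117, pages 4:1--4:15.
Our references are to the version arXiv:1802.04014.

\bibitem{kn}
E.~Kushilevitz and N.~Nisan.
\emph{Communication Complexity}.
Cambridge University Press, 1997.

\bibitem{rm}
R.~Raz and P.~McKenzie.
Separation of the monotone NC hierarchy.
\emph{Combinatorica}, 19(3):403--435, 1999.

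\bibitem{rvw}
O.~Reingold, S.~Vadhan and A.~Wigderson.
Entropy waves, the zig-zag graph product, and new constant-degree expanders.
\emph{Annals of Mathematics}, 155(1):157--187, 2002.

\bibitem{tanner}
R.~M.~Tanner.
Explicit concentrators from generalized $N$-gons.
\emph{SIAM Journal on Algebraic and Discrete Methods}, 5(3):287--293, 1984.

\bibitem{vadhan}
S.~Vadhan.
Pseudorandomness.
\emph{Foundations and Trends in Theoretical Computer Science}, 7(1--3):1--336, 2012.

\bibitem{wyy}
X.~Wu, P.~Yao and H.~Yuen.
Raz--McKenzie simulation with the inner product gadget.
ECCC report TR17-010, 2017.

\end{thebibliography}

\end{document}
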